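\documentclass[12pt]{amsart}
\usepackage{a4wide,mathtools,amssymb,amsthm,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\frp}{\mathfrak{p}}
\newcommand{\ISh}{I^{\mathrm{Sh}}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
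\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[]{The Shintani theta lift and the real points of Picard modular surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the value of the Shintani theta function at a CM point is the restriction of a holomorphic $1$-form on a Picard modular surface to a totally real modular curve. More generally, every Kudla--Millson special cycle for an orthogonal group is dual to the restriction of a holomorphic form on a unitary Shimura variety. We deduce that a cuspidal class on a modular curve has vanishing Shintani lifts if and only if it becomes trivial on all congruence Picard modular surfaces, and we describe these classes by root numbers. As an application, every compact congruence hyperbolic manifold of simplest type and of dimension $2$ or at least $4$ immerses into a congruence ball quotient in such a way that its first rational homology injects.
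\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Shintani theta function at CM points}
Shintani \cite{shintani} proved that the traces of cycle integrals of a cusp form of even weight are the Fourier coefficients of a cusp form of half-integral weight. Alfes-Neumann and Schwagenscheidt \cite{as} extended his theta lift to harmonic Maass forms. Both works expand the lift at the cusp. Here we evaluate it at CM points instead, where its kernel function turns out to have a much larger group of symmetries. We begin with modular curves. Later sections deal with quadratic spaces of any signature over totally real fields.

Let $V$ be the space of rational binary quadratic forms $P=[a,b,c]$, with the quadratic form $Q(P)=b^2-4ac$ of signature $(2,1)$. Let $\varphi$ be a function on the integral forms which is periodic modulo some integer. For $\tau=u+iv$ and $z=x+iy$ in $\H$ we write the Shintani theta function of weight $2$ as a closed $1$-form in $z$,
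\begin{equation}\label{eq intro theta}
\Theta(\tau,\varphi)=2\sqrt{v}\sum_{P}\varphi(P)\,e^{2\pi iQ(P)\tau}e^{-4\pi v\,p_z(P)^2}\,dp_z(P),\qquad p_z(P)=\frac{a|z|^2+bx+c}{y}.
\end{equation}
It is invariant under a congruence subgroup $\Gamma$ of $\SO(V)=\PGL_2$. The Shintani lift of a cuspidal harmonic $1$-form $\eta$ on $X_\Gamma=\Gamma\backslash\H$ is
\[
\ISh(\eta,\tau,\varphi)=\int_{X_\Gamma}\eta\wedge\Theta(\tau,\varphi).
\]
For $\eta=f(z)dz$ this is, up to normalization, the lift of weight $3/2$ in \cite{shintani,as}.

In the coordinates $w_1=\frac{|z|^2-1}{|z|^2+1}$, $w_2=\frac{2x}{|z|^2+1}$ of the Klein disc we have
\[
p_z(P)=\frac{(a-c)w_1+bw_2+(a+c)}{\sqrt{1-w_1^2-w_2^2}}.
\]
The right-hand side is holomorphic on the complex ball $\B=\{|w_1|^2+|w_2|^2<1\}$. For an imaginary quadratic field $K$, the space $V_K=V\otimes K$ is hermitian of signature $(2,1)$, and $\SU(V_K)$ acts on $\B$. The quotient $Y_{\Gamma'}=\Gamma'\backslash\B$ by a congruence subgroup is a Picard modular surface.

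\begin{thm}\label{thm intro kernel}
For every $\tau\in\H$ the series \eqref{eq intro theta} converges on $\B$ to a closed holomorphic $1$-form. If $\tau\in K$, this form is invariant under a congruence subgroup of $\SU(V_K)$.
\end{thm}

\begin{rem}
Holomorphic theta forms on unitary Shimura varieties were constructed by Kazhdan \cite{kazhdan}, Shimura \cite{shimura} and Anderson \cite{anderson}. The theorem identifies their restrictions to the real points. The proof is a short seesaw argument in the sense of Kudla \cite{kudlaseesaw}. It compares the Fock model formula for the form of Kudla and Millson \cite{km} with that for Anderson's cocycle, as presented by Bergeron, Millson and Moeglin \cite{bmmu}.
\end{rem}

\subsection{The kernel of the Shintani lift}
If $\Gamma$ consists of the elements of $\Gamma'\cap\SO(V)$ that preserve the orientation of $\H$, the inclusion of the disc in the ball induces a totally real immersion $X_\Gamma\to Y_{\Gamma'}$. By Theorem \ref{thm intro kernel}, the CM values of a Shintani lift are periods of holomorphic $1$-forms on $Y_{\Gamma'}$. This leads to a topological description of the kernel of the lift.

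A cuspidal harmonic $1$-form $\eta$ has a Poincar\'e dual in $H_1(X_\Gamma,\C)$ for every sufficiently small $\Gamma$. We say that $\eta$ \emph{dies over $K$} if this class maps to zero in $H_1(Y_{\Gamma'},\C)$ for every sufficiently small congruence subgroup $\Gamma'$ of $\SU(V_K)$.

\begin{thm}\label{thm intro dies}
A cuspidal harmonic $1$-form $\eta$ dies over $K$ if and only if $\ISh(\eta,\tau,\varphi)=0$ for all $\tau$ and $\varphi$. In particular, this property does not depend on $K$.
\end{thm}

For a cusp form $f$ of weight $2$ we put $\eta_f^{\pm}=f(z)dz\pm f(-\bar z)d(-\bar z)$.

\begin{thm}\label{thm intro root}
Let $f$ be a newform of weight $2$ for $\Gamma_0(N)$ with root number $\varepsilon$.
\begin{enumerate}
\item If the automorphic representation of $f$ is square integrable at some prime, for example if a prime divides $N$ exactly once, then neither $\eta_f^+$ nor $\eta_f^-$ dies over $K$.
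\item Otherwise $\eta_f^{-\varepsilon}$ dies over $K$ and $\eta_f^{\varepsilon}$ does not.
\end{enumerate}
\end{thm}

The number theoretic input is due to Waldspurger \cite{w85,w91} and Friedberg and Hoffstein \cite{fh}. Proposition \ref{prop kernel} gives the result for all cuspidal classes. For instance, exactly half of the first cohomology of the genus two curve $X_1(13)$ dies, see Remark \ref{rem 13}.

\subsection{Application: real hyperbolic manifolds in ball quotients}
Now let $F$ be a totally real field and $K/F$ a totally imaginary quadratic extension. Let $V$ be a quadratic space over $F$ of signature $(p,1)$ at one real place and positive definite at the others. We write $\SO(V)^+$ for the group of rational elements that lie in the identity component at the first place. Its torsion-free congruence subgroups define the congruence hyperbolic $p$-manifolds of simplest type.

\begin{thm}\label{thm intro homology}
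Suppose that $V$ is anisotropic and that $p=2$ or $p\geq4$. For every torsion-free congruence subgroup $\Gamma\subset\SO(V)^+$ there is a congruence subgroup $\Gamma'\subset\SU(V_K)$ with $\Gamma'\cap\SO(V)^+=\Gamma$ such that
\[
H_n(\Gamma,\Q)\longrightarrow H_n(\Gamma',\Q)
\]
is injective for $n=1$ and for all $n<p/3$. In these degrees every complex cohomology class of $X_\Gamma$ is the restriction of a holomorphic form on $Y_{\Gamma'}$.
\end{thm}

\begin{rem}
\begin{enumerate}
\item Raghunathan and Venkataramana \cite{rv} used restriction from unitary groups to obtain non-zero classes on hyperbolic manifolds. Their work and that of Bergeron and Clozel \cite{bc} concern the injectivity of restriction maps. Theorem \ref{thm intro homology} is a surjectivity statement.
\item For a totally geodesic submanifold of a \emph{real} hyperbolic manifold of simplest type, Bergeron, Haglund and Wise \cite{bhw} obtain injectivity on homology from a virtual retraction. For $p\geq4$ no such retraction exists in our situation. By Carlson and Toledo \cite{ct}, a homomorphism from a K\"ahler group to $\Gamma$ factors through a cyclic or a Fuchsian group.
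\item By Theorem \ref{thm intro root} and Remark \ref{rem 13}, the conclusion fails for modular curves. For $p=3$ and $F\neq\Q$, the classes of degree one that extend are exactly the combinations of special totally geodesic surfaces, see Theorem \ref{thm image}.
\item The case $p\geq4$ uses the main theorem of \cite{bmmo}, which rests on Arthur's classification. The case $p=2$ does not.
\end{enumerate}
\end{rem}

\subsection{Application: special cycles in arbitrary signature}
The proof of Theorem \ref{thm intro kernel} works in every signature $(p,q)$. The locally symmetric space $X_\Gamma$ of $\SO(V)$ is then totally real in a Shimura variety $Y_{\Gamma'}$ for $\SU(V_K)$.

\begin{thm}\label{thm intro cycles}
For every torsion-free congruence subgroup $\Gamma\subset\SO(V)^+$ there is a congruence subgroup $\Gamma'$ with $\Gamma'\cap\SO(V)^+=\Gamma$ such that the class of every Kudla--Millson special cycle on $X_\Gamma$ is the restriction of a closed holomorphic form on $Y_{\Gamma'}$.
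\end{thm}

For $q=2$ this says that the classes of Heegner divisors, which have Hodge type $(1,1)$ on $X_\Gamma$, are restrictions of classes of type $(2,0)$.

These results concern the theta kernel with trivial coefficients. They do not decide the arithmetic nature of the cycle integrals of harmonic Maass forms in \cite{as}, and we do not treat higher weights.

\subsection{Outline of the work}
Section 2 introduces the two symmetric spaces, the special cycles and the Weil representation.

In Section 3 we evaluate the Kudla--Millson theta function at CM points and prove Theorem \ref{thm intro kernel}.

In Section 4 we prove Theorem \ref{thm intro cycles}, and its converse in degree one, which gives Theorem \ref{thm intro dies}.

In Section 5 we determine the kernel of the Shintani lift and finish the proofs of Theorems \ref{thm intro root} and \ref{thm intro homology}.

\section{Preliminaries}

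Let $F$ be a totally real field with real places $\infty_1,\dots,\infty_d$ and adele ring $\A=F_\infty\times\A_f$. We fix a totally imaginary quadratic extension $K/F$ and an embedding $K\to\C$ above $\infty_1$. For $t\in F_\infty$ we put $e(t)=\exp(2\pi i\sum_jt_j)$. Cohomology has complex coefficients unless stated otherwise.

\subsection{The real and the complex Grassmannian}
Let $V$ be a quadratic space over $F$ of dimension $m=p+q\geq3$, with $Q(x)=\frac12(x,x)$. We assume that its completion $V_1$ at $\infty_1$ has signature $(p,q)$ with $p,q\geq1$, and that $V$ is positive definite at the other real places. We give $V_K=V\otimes_FK$ the hermitian form $\langle x\otimes a,y\otimes b\rangle=a\bar b\,(x,y)$, and we put
\[
G=\SO(V)\subset G'=\SU(V_K).
\]
Let $D$ be the space of negative $q$-planes in $V_1$ and $D'$ the space of negative complex $q$-planes in $V_1\otimes\C$. Then $D$ is the fixed locus of complex conjugation on $D'$. Hence a holomorphic form on $D'$ is determined by its restriction to $D$, and it is closed if this restriction is closed.

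We choose an orthogonal basis $e_1,\dots,e_m$ of $V_1$ with $(e_\alpha,e_\alpha)=1$ and $(e_\mu,e_\mu)=-1$. Here and below, $1\leq\alpha\leq p<\mu\leq m$. The $e_\mu$ span the base point, whose stabilizer in $\SU(p,q)$ is the connected group $C'=S(U(p)\times U(q))$. In terms of the matrix units $E_{jk}$, the holomorphic and antiholomorphic tangent spaces of $D'$ at the base point are
\[
\frp^+=\bigoplus\C E_{\alpha\mu},\qquad\frp^-=\bigoplus\C E_{\mu\alpha}.
\]
The tangent space $\frp$ of $D$ has the basis $X_{\alpha\mu}=E_{\alpha\mu}+E_{\mu\alpha}$. We write $\xi_{\alpha\mu}$ and $\omega_{\alpha\mu}$ for the dual bases of $(\frp^+)^*$ and $\frp^*$. Thus $\xi_{\alpha\mu}$ restricts to $\omega_{\alpha\mu}$.

Let $G(F_\infty)^+$ be the identity component and $G(F)^+=G(F)\cap G(F_\infty)^+$. Congruence subgroups are the groups $\Gamma=G(F)^+\cap U$ and $\Gamma'=G'(F)\cap U'$ with $U\subset G(\A_f)$ and $U'\subset G'(\A_f)$ compact and open. We always take $\Gamma$ torsion-free. We put $X_\Gamma=\Gamma\backslash D$ and $Y_{\Gamma'}=\Gamma'\backslash D'$, and we allow $Y_{\Gamma'}$ to be an orbifold.

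\begin{dfn}
A class in $H^r(X_\Gamma)$ \emph{extends holomorphically} if, for some $\Gamma'$, its pullback to $X_{\Gamma\cap\Gamma'}$ is represented by the restriction of a closed holomorphic $r$-form on $Y_{\Gamma'}$.
\end{dfn}

These classes form a subalgebra of the finite-dimensional algebra $H^*(X_\Gamma)$. The property can be checked on any congruence cover of $X_\Gamma$.

\begin{lem}\label{lem descent}
There is a congruence subgroup $\Gamma'$ with $\Gamma'\cap G(F)^+=\Gamma$ such that every class on $X_\Gamma$ which extends holomorphically is the restriction of a closed holomorphic form on $Y_{\Gamma'}$.
\end{lem}

\begin{proof}
Choose holomorphic forms for a basis of these classes. They are invariant under $\Gamma_1'=G'(F)\cap U_1'$ for some $U_1'$. After shrinking $U_1'$ we may assume that it is normalized by the compact group $U$ and that $U_1'\cap G(\A_f)\subset U$. Then $\Gamma'=\Gamma\Gamma_1'=G'(F)\cap\Gamma U_1'$ is a congruence subgroup, and $\Gamma'\cap G(F)^+=\Gamma$. Average the chosen forms over $\Gamma'/\Gamma_1'$, using representatives in $\Gamma$. The classes of their restrictions are $\Gamma$-invariant and therefore do not change.
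\end{proof}

\subsection{Special cycles}
Let $1\leq n\leq p$. For $x\in V^n$ put $Q(x)=\frac12((x_i,x_j))_{i,j}$. If $Q(x)$ is totally positive definite, then $D_x=\{z\in D:z\perp x\}$ has codimension $nq$. We orient it as in \cite{km}, and we write $c(x)\in H^{nq}(X_\Gamma,\Q)$ for the class dual to $\Gamma_x\backslash D_x$. For a totally positive definite matrix $\beta$ and a $\Gamma$-invariant Schwartz function $\varphi\in\calS(V(\A_f)^n)$, the class of the special cycle is
\[
Z(\beta,\varphi)=\sum_{\substack{x\in\Gamma\backslash V^n\\Q(x)=\beta}}\varphi(x)\,c(x).
\]
Linear combinations of these classes are called \emph{special}.

\begin{lem}\label{lem connected}
If $q=1$ and $n\leq p-2$, then every class $c(x)$ is special.
\end{lem}

\begin{proof}
Let $\Omega$ be the variety of $n$-tuples $y$ with $Q(y)=Q(x)$. Let $\tilde U$ be the preimage of $U$ in $\Spin(V)(\A_f)$. The stabilizer $\Spin(x^\perp)$ is connected, so the orbits of $\tilde U$ in $\Omega(\A_f)$ are open. The compact set $Ux$ is a finite union of such orbits. Hence $\Gamma\tilde Ux$ is compact and open in $\Omega(\A_f)$, and its characteristic function is the restriction of a $\Gamma$-invariant Schwartz function. It remains to show that a rational point $y=ux$ with $u\in\tilde U$ lies in $\Gamma x$.

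By Witt's theorem, $y=\gamma x$ with $\gamma\in G(F)$. The space $x^\perp$ has dimension at least $3$ and is indefinite at $\infty_1$. So $\SO(x^\perp)(F)$ and $G(F)$ have the same spinor norms \cite[101:8]{omeara}, and we can take $\gamma\in\Spin(V)(F)$. By strong approximation for $\Spin(x^\perp)$ we have $u^{-1}\gamma=u'h$ with $u'\in\tilde U$ and $h\in\Spin(x^\perp)(F)$. Then $\gamma h^{-1}=uu'$ maps into $\Gamma$ and sends $x$ to $y$.
\end{proof}

\subsection{The Weil representation}\label{sec weil}
Let $\W=V\otimes F^2$ with its natural symplectic form. Let $\omega$ be the Weil representation of the metaplectic cover of $\Sp(\W)(\A)$ on $\calS(V(\A))$, for the additive character with archimedean part $e$. The functional $\theta(\Phi)=\sum_{x\in V}\Phi(x)$ is invariant under $\Sp(\W)(F)$. The group $G(F_\infty)$ acts linearly. For $\tau=u+iv\in\H^d$, the upper triangular element $g_\tau\in\SL_2(F_\infty)$ with positive diagonal and $g_\tau i=\tau$ acts, up to a positive constant, by
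\[
\Phi(x)\longmapsto e(uQ(x))\,\Phi(\sqrt v\,x).
\]

We call $\tau$ a \emph{CM point} if it is fixed by $K^\times$ under an embedding $K\to M_2(F)$. Such an embedding identifies $F^2$ with $K$, and the symplectic form with $\tr_{K/F}(\kappa a\bar b)$ for some $\kappa=-\bar\kappa$. So $\W$ becomes $V_K$, and $G'$ becomes a subgroup of $\Sp(\W)$ which contains $G$ and commutes with the norm one torus $K^1\subset\SL_2$. The conjugate embedding of $K$ belongs to the same point $\tau$. It changes the map $G'\to\Sp(\W)$ by complex conjugation on $G'$.

The metaplectic cover splits over $G'(\A)$, compatibly with its splitting over $\Sp(\W)(F)$, see \cite[Section 3.1]{gr} and \cite{kudlasplit}. Thus $G'(\A)$ acts on $\calS(V(\A))$, the functional $\theta$ is $G'(F)$-invariant, and every $\varphi\in\calS(V(\A_f))$ is fixed by a compact open subgroup of $G'(\A_f)$. On $G(F_\infty)^+$ this action is the linear one, since a connected semisimple group has no non-trivial characters.

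\section{Theta functions}

\subsection{The Kudla--Millson theta function}
On $\calS(V_1)$ we consider the operators
\[
a_j=\sqrt\pi\Big(x_j+\frac1{2\pi}\frac{\partial}{\partial x_j}\Big),\qquad a_j^*=\sqrt\pi\Big(x_j-\frac1{2\pi}\frac{\partial}{\partial x_j}\Big).
\]
They satisfy $[a_j,a_k^*]=\delta_{jk}$, and the $a_j$ annihilate $\varphi_0=\exp(-\pi\sum x_j^2)$. The Kudla--Millson form is the invariant $\calS(V_1)$-valued $q$-form on $D$ whose value at the base point is
\begin{equation}\label{eq KM}
\varphi_{KM}=(2\pi)^{-q/2}\bigwedge_{\mu}\Big(\sum_\alpha a_\alpha^*\,\omega_{\alpha\mu}\Big)\varphi_0 .
\end{equation}
For $x\in V(F_\infty)^n$ let $\Phi_n(x)$ be the product of $\varphi_{KM}(x_1)\wedge\dots\wedge\varphi_{KM}(x_n)$ at $\infty_1$ with the Gaussians $e^{-2\pi\tr Q(x)}$ at the other real places. Let $\H_n$ be the Siegel upper half-space. For $\tau=u+iv\in\H_n^d$ we write $v=a\,{}^ta$ with $\det a$ totally positive and put
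\[
\Theta_n(\tau,\varphi)=\sum_{x\in V^n}\varphi(x)\,e(\tr uQ(x))\,\Phi_n(xa).
\]

\begin{thm}[Kudla--Millson \cite{km}]\label{thm KM}
Let $\varphi$ be $\Gamma$-invariant. Then $\Theta_n(\tau,\varphi)$ is a closed $nq$-form on $X_\Gamma$ which does not depend on the choice of $a$. For totally positive definite $\beta$, the $\beta$-th term of its Fourier expansion in $u$ has the class $Z(\beta,\varphi)e(\tr\beta\tau)$. If $n=q=1$, all other terms are exact.
\end{thm}

\subsection{Evaluation at CM points}

\begin{thm}\label{thm CM}
Let $\tau\in\H^d$ be a CM point and $\varphi\in\calS(V(\A_f))$. Then $\Theta_1(\tau,\varphi)$ is the restriction to $D$ of a closed holomorphic $q$-form $\Omega(\tau,\varphi)$ on $D'$, which is invariant under a congruence subgroup of $G'$.
\end{thm}

\begin{proof}
We first compute the action of the Lie algebra of $G'$ at $\infty_1$. The element $g_\tau$ commutes with $G(F_\infty)$. After conjugating by it, $G'$ commutes with $\SO(2)\subset\SL_2(\R)$.

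The complexification of $V_1\otimes\R^2$ acts on $\calS(V_1)$ through the span of the $a_j$ and $a_j^*$. The complexified symplectic Lie algebra acts through their symmetrized products, and its action on $V_1\otimes\C^2$ is given by commutators. The Lie algebra of $\SO(2)$ acts through $\sum a_\alpha^*a_\alpha-\sum a_\mu^*a_\mu+\frac{p-q}2$. One of its two eigenspaces therefore consists of the operators
\[
b(y)=\sqrt\pi\Big((x,y)-\frac1{2\pi}\partial_y\Big),\qquad y\in V_1\otimes\C .
\]
Here $b(e_\alpha)=a_\alpha^*$ and $b(e_\mu)=-a_\mu$, and the map $b$ is equivariant for the orthogonal group. The group $G'$ acts on one eigenspace by its standard representation and on the other by the conjugate one. Passing to the conjugate embedding of $K$ if necessary, we may assume that
\begin{equation}\label{eq commutator}
[\omega(Y),b(y)]=b(Yy)\qquad(Y\in\mathfrak{sl}_m(\C)).
\end{equation}
An element of the symplectic Lie algebra which commutes with $\SO(2)$ is determined by its action on one eigenspace. Consequently $\omega$ is the restriction to $\mathfrak{sl}_m(\C)$ of the map
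\begin{equation}\label{eq action}
\begin{aligned}
E_{\alpha\alpha'}&\mapsto a_\alpha^*a_{\alpha'}+\tfrac12\delta_{\alpha\alpha'},&\qquad E_{\alpha\mu}&\mapsto a_\alpha^*a_\mu^*,\\
E_{\mu\mu'}&\mapsto-a_{\mu'}^*a_\mu-\tfrac12\delta_{\mu\mu'},&E_{\mu\alpha}&\mapsto-a_\alpha a_\mu ,
\end{aligned}
\end{equation}
because these operators commute with $\SO(2)$ and satisfy \eqref{eq commutator}.

Now consider
\[
\Psi=(2\pi)^{-q/2}\bigwedge_{\mu}\Big(\sum_\alpha a_\alpha^*\,\xi_{\alpha\mu}\Big)\varphi_0\ \in\ \Hom\big(\textstyle\bigwedge^q\frp^+,\calS(V_1)\big).
\]
Its values are annihilated by $\frp^-$, since $a_\mu$ commutes with the $a_\alpha^*$ and annihilates $\varphi_0$. We claim that $\Psi$ is $C'$-equivariant. We have $\frp^+=\C^p\otimes(\C^q)^*$, and up to a constant $\Psi$ is the natural projection
\[
\textstyle\bigwedge^q\frp^+\longrightarrow\Sym^q\C^p\otimes\bigwedge^q(\C^q)^*,
\]
followed by the map $e_{\alpha_1}\cdots e_{\alpha_q}\mapsto a_{\alpha_1}^*\cdots a_{\alpha_q}^*\varphi_0$. An element $(A,B)$ of the Lie algebra of $C'$ acts on $\bigwedge^q(\C^q)^*$ by $-\tr B$. By \eqref{eq action} it acts on the image of $\Psi$ by its action on $\Sym^q\C^p$ plus the scalar $\frac12\tr A-\frac12\tr B$. The two scalars agree because $\tr A+\tr B=0$. This proves the claim. At the definite places, \eqref{eq action} shows that the Gaussian is fixed by $\SU(m)$.

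Let $\Psi_\infty$ be the tensor product of $\Psi$ with these Gaussians. Undoing the conjugation, we obtain the function
\[
g\longmapsto\theta\big(\omega(g)\omega(g_\tau)\Psi_\infty\otimes\varphi\big)
\]
on $G'(F_\infty)$, with values in $(\bigwedge^q\frp^+)^*$. It is $C'$-equivariant, right invariant under the compact factors, and annihilated by $\frp^-$. So it defines a holomorphic $q$-form on $D'$. If $U'$ fixes $\varphi$, the function is left invariant under $G'(F)\cap U'$, because $\theta$ is $G'(F)$-invariant.

The group $G(F_\infty)^+$ acts linearly, and $\Psi$ restricts to \eqref{eq KM}. Hence the restriction of our form to $D$ is a non-zero constant times $\Theta_1(\tau,\varphi)$. We divide by this constant to obtain $\Omega(\tau,\varphi)$. It is closed since its restriction is closed.
\end{proof}

\subsection{The explicit formula in signature $(p,1)$}
Let $q=1$. We identify $D'$ with the unit ball in $\C^p$ and put
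\[
z(w)=\frac{w_1e_1+\dots+w_pe_p+e_m}{\sqrt{1-w_1^2-\dots-w_p^2}}.
\]
This vector is holomorphic in $w$, and $(z,z)=-1$ for the complex bilinear extension of the form. For real $w$, formula \eqref{eq KM} gives
\begin{equation}\label{eq explicit}
\Theta_1(\tau,\varphi)=\sqrt{2v_1}\sum_{x\in V}\varphi(x)\,e(Q(x)\tau)\,e^{-2\pi v_1(x,z)^2}\,(x,dz),
\end{equation}
where $(x,z)$ is formed in $V_1$.

\begin{prop}\label{prop convergence}
For every $\tau\in\H^d$ the series \eqref{eq explicit} converges locally uniformly on $D'$.
\end{prop}

\begin{proof}
It suffices to show that $Q(x)+\operatorname{Re}\,(x,z)^2$ is positive definite on $V_1$ for every point of $D'$. A negative complex line has a generator $y+iy'$ with $y,y'\in V_1$ orthogonal and $y$ negative. Applying an element of $\SO(p,1)$, we may thus assume that $w=(it,0,\dots,0)$ with $0\leq t<1$. Then
\[
Q(x)+\operatorname{Re}\,(x,z)^2=\frac{1-t^2}{2(1+t^2)}(x_1^2+x_m^2)+\frac12\sum_{\alpha=2}^px_\alpha^2 .\qedhere
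\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm intro kernel}]
For binary quadratic forms we have $Q(P)=(a-c)^2+b^2-(a+c)^2$. In a suitable basis $(P,z)=\sqrt2\,p_z(P)$, so \eqref{eq explicit} becomes \eqref{eq intro theta}. By Proposition \ref{prop convergence} the series is a holomorphic form on $\B$, and it is closed because it is closed on the real disc. For $\tau\in K$ it agrees with $\Omega(\tau,\varphi)$ on the disc, hence everywhere.
\end{proof}

\section{Special cycles and holomorphic forms}

Together with Lemma \ref{lem descent}, the following result proves Theorem \ref{thm intro cycles}.

\begin{thm}\label{thm special}
Every special class on $X_\Gamma$ extends holomorphically.
\end{thm}

\begin{proof}
Write $K=F(\sqrt{-\delta})$ with $\delta$ totally positive. Then $\tau_0=i\sqrt\delta\in\H^d$ is a CM point. Let $u$ be a symmetric matrix over $F$ and let $h\in\GL_n(F)$ have totally positive determinant. The substitution $x\mapsto xh^{-1}$ shows that
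\[
\Theta_n(u+\tau_0\,h\,{}^th,\varphi)=\Theta_n(\tau_01_n,\varphi'),
\]
where $\varphi'$ is the Schwartz function with $\varphi'(xh)=\varphi(x)e(\tr uQ(x))$ for $x\in V^n$. We write $\varphi'$ as a finite sum of products $\varphi_1\otimes\dots\otimes\varphi_n$. The right-hand side becomes a finite sum of forms
\[
\Theta_1(\tau_0,\varphi_1)\wedge\dots\wedge\Theta_1(\tau_0,\varphi_n).
\]
By Theorem \ref{thm CM} its class extends holomorphically.

The points $u+\tau_0\,h\,{}^th$ are dense in $\H_n^d$, and the class of $\Theta_n(\tau,\varphi)$ in the finite-dimensional space $H^{nq}(X_\Gamma)$ is continuous in $\tau$. So this class extends holomorphically for every $\tau$, and so do its Fourier coefficients. By Theorem \ref{thm KM} these include all $Z(\beta,\varphi)$.
\end{proof}

For the converse we need to know that theta functions account for all of $H^1(Y_{\Gamma'})$.

\begin{thm}[\cite{gr,rogawski} for $F=\Q$, and \cite{bmmu,liu} for $F\neq\Q$]\label{thm exhaustion}
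Let $q=1$ and $p\geq2$, and suppose that $F\neq\Q$ or $p=2$. Every discrete automorphic representation of $U(V_K)$ which contributes to the first cohomology with trivial coefficients is, up to a twist by a character of the determinant, the theta lift of a character of the unitary group of a skew-hermitian line over $K$.
\end{thm}

\begin{thm}\label{thm image}
Under the assumptions of Theorem \ref{thm exhaustion}, the image of the restriction map
\[
\varinjlim_{\Gamma'}H^1(Y_{\Gamma'})\longrightarrow\varinjlim_\Gamma H^1(X_\Gamma)
\]
is the space of special classes.
\end{thm}

\begin{proof}
One inclusion is Theorem \ref{thm special}. For the other, we may shrink $\Gamma'$ until $Y_{\Gamma'}$ is a smooth component of a Shimura variety for $U(V_K)$. Every class in $H^1(Y_{\Gamma'})$ has a square integrable harmonic representative. In the non-compact case this holds because $1<p$, see \cite{zucker}. Such a form is the sum of a holomorphic and an antiholomorphic one. The special classes are stable under complex conjugation, so it suffices to consider a holomorphic form $\Omega$.

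By Theorem \ref{thm exhaustion} we may assume that $\Omega$ belongs to the theta lift from a single skew-hermitian line. A change of the additive character only rescales the line. As a symplectic space the line is $F^2$, so it defines an embedding of $K$ and a CM point $\tau$ as in Section \ref{sec weil}.

Let $\mathcal P\subset\calS(V(F_\infty))$ be the space of polynomials times the Gaussian. After conjugation by $g_\tau$, the restriction of the theta lift to $G'(F_\infty)$ is a quotient of $\mathcal P\otimes\calS(V(\A_f))$. The eigenspaces of $K^1(F_\infty)$ in $\mathcal P$ are unitary and admissible, so $\mathcal P$ is a semisimple Harish-Chandra module. Hence $\Omega$ comes from a $C'$-equivariant map
\[
\frp^+\longrightarrow\mathcal P\otimes\calS(V(\A_f))
\]
whose image is annihilated by $\frp^-$ and fixed by the compact factors.

The embedding of $K$ must be the one for which \eqref{eq action} holds. Indeed, for the conjugate one $\frp^-$ acts by the injective operators $a_\alpha^*a_m^*$. The common kernel of the operators $a_\alpha a_m$ at $\infty_1$ is
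\[
\big(\C[a_1^*,\dots,a_p^*]+\C[a_m^*]\big)\varphi_0 .
\]
Since $p\geq2$, the only copy of the standard representation of $\SU(p)$ in this space is spanned by the $a_\alpha^*\varphi_0$. At the definite places the invariant vectors are the multiples of the Gaussian. Therefore $\Omega=\Omega(\tau,\varphi)$ for some $\varphi$. Its restriction is $\Theta_1(\tau,\varphi)$, whose class is special by Theorem \ref{thm KM}.
\end{proof}

Now let $(p,q)=(2,1)$, and let $\eta$ be a harmonic $1$-form on $X_\Gamma$, cuspidal if $X_\Gamma$ is not compact. Subtracting the differential of a primitive that vanishes at the cusps, cut off away from them, we obtain a class with compact support. Theorem \ref{thm KM} gives
\begin{equation}\label{eq lift}
\ISh(\eta,\tau,\varphi)=\int_{X_\Gamma}\eta\wedge\Theta_1(\tau,\varphi)=\sum_{\beta\gg0}\langle\eta,Z(\beta,\varphi)\rangle\,e(\beta\tau),
\end{equation}
where the coefficients are the traces of the cycle integrals of $\eta$. If $\varphi$ is not $\Gamma$-invariant, we first pull $\eta$ back to a cover.

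\begin{proof}[Proof of Theorem \ref{thm intro dies}]
The form $\eta$ dies over $K$ if and only if it is orthogonal to the image of the restriction map. By Theorem \ref{thm image} and \eqref{eq lift} this means that all its Shintani lifts vanish.
\end{proof}

\section{The kernel of the Shintani lift}

In this section $(p,q)=(2,1)$. Then $G=PB^\times$ for a quaternion algebra $B$ over $F$ which is split at $\infty_1$ and ramified at the other real places. The space $V$ is similar to the space of trace zero elements of $B$. It is anisotropic unless $B=M_2(\Q)$. The arguments below adapt the results of Waldspurger to cohomology classes on a single connected component.

\subsection{Toric periods and root numbers}
Let $\pi$ be an infinite-dimensional cuspidal automorphic representation of $G(\A)$. Its $L$-function, its local root numbers and the notion of square integrability refer to its Jacquet--Langlands transfer to $\PGL_2$. We regard quadratic characters, including the trivial one, as characters of $G$ through the reduced norm. For a place $\lambda$ and a quadratic character $\chi$ of $F_\lambda^\times$ we put
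\[
s_\lambda(\chi)=\chi(-1)\,\varepsilon(\pi_\lambda\otimes\chi)\,\varepsilon(\pi_\lambda)\in\{\pm1\}.
\]
For a quadratic Hecke character $\chi$ we then have
\begin{equation}\label{eq root}
\varepsilon(\pi\otimes\chi)=\varepsilon(\pi)\prod_\lambda s_\lambda(\chi_\lambda).
\end{equation}
We use the following three known results.
\begin{enumerate}
\item[(A)] The function $s_\lambda$ takes the value $-1$ if and only if $\pi_\lambda$ is square integrable \cite{w91}.
\item[(B)] Let $T\subset G$ be the torus of a quadratic field $M\subset B$, with quadratic character $\chi_M$. Integration over $T(F)\backslash T(\A)$ is non-zero on $\pi$ if and only if $L(\frac12,\pi)L(\frac12,\pi\otimes\chi_M)\neq0$ and $s_\lambda(\chi_{M,\lambda})=-1$ holds exactly at the places where $B$ ramifies \cite{w85,tunnell,saito}. For a split torus the condition is $L(\frac12,\pi)\neq0$, by Hecke's integral.
\item[(C)] If $\chi_0$ is quadratic with $\varepsilon(\pi\otimes\chi_0)=1$, there is a quadratic $\chi$ with $L(\frac12,\pi\otimes\chi)\neq0$ which agrees with $\chi_0$ at any given finite set of places \cite[Theorem B]{fh}.
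\end{enumerate}

The space of adelic cuspidal harmonic $1$-forms is
\[
\calH=\bigoplus_\pi\Hom_{\SO(2)}(\frp,\pi).
\]
Here $\pi$ runs over the representations which are discrete series of weight $2$ at $\infty_1$ and trivial at the other real places. The stabilizer of the base point in $\SO(2,1)$ is $O(2)$, and $O(2)/\SO(2)$ splits each summand into eigenspaces $\calH_\pi^+$ and $\calH_\pi^-$. Both are isomorphic to $\pi_f$. Multiplication by a quadratic Hecke character $\chi$ maps $\calH_\pi^\delta$ onto $\calH_{\pi\otimes\chi}^{\delta\chi_{\infty_1}(-1)}$.

Let $x\in V$ with $Q(x)$ totally positive, and let $T$ be its stabilizer. The tori that arise in this way are those which split at $\infty_1$. Choose $g_x\in\SO(2,1)^+$ such that $g_xe_1$ is a positive multiple of $x$. The element $H=X_{23}$ spans the Lie algebra of the stabilizer of $e_1$. For $\zeta\in\calH$ and $g\in G(\A_f)$ we put
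\[
P_x(\zeta,g)=\int_{T(F)\backslash T(\A)}\zeta(H)(t\,g_x\,g)\,dt .
\]
The element $k_0=\diag(1,-1,-1)$ of $O(2)\setminus\SO(2)$ fixes $e_1$ and $H$. Hence $P_x$ vanishes on every $\calH_\pi^-$.

\begin{lem}\label{lem period}
All $P_x$ vanish on $\calH_\pi^+$ if and only if $L(\frac12,\pi)=0$.
\end{lem}

\begin{proof}
If $L(\frac12,\pi)=0$, all toric periods vanish by (B). Suppose that $L(\frac12,\pi)\neq0$, so that $\varepsilon(\pi)=1$. We first find a torus, split at $\infty_1$, whose period is non-zero on $\pi$. If $B=M_2(\Q)$ we take a split torus.

Otherwise let $S$ contain the real places and the places where $B$ or $\pi$ ramifies. By (A) and weak approximation there is a quadratic character $\chi_0$ which is trivial at the places of $S$ where $B$ splits and has $s_\lambda(\chi_{0,\lambda})=-1$ where $B$ ramifies. The number of ramified places is even, so $\varepsilon(\pi\otimes\chi_0)=1$ by \eqref{eq root}. By (C) there is a quadratic field $M$ such that $\chi_M$ agrees with $\chi_0$ on $S$ and $L(\frac12,\pi\otimes\chi_M)\neq0$. This field embeds into $B$ and splits at $\infty_1$. Its period is non-zero by (B).

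It remains to check that the period does not vanish on our particular archimedean vector. Fixing a suitable vector in $\pi_f$, we obtain a non-zero functional $\ell$ on the discrete series which is invariant under $k_0$ and satisfies $\ell\circ H=0$. Let $v_2,v_4,\dots$ be the vectors of positive weight. The vectors $k_0v_j$ are those of negative weight. Each $Hv_j$ is a combination of $v_{j-2}$ and a non-zero multiple of $v_{j+2}$, with $v_0=0$. So $\ell$ is determined by $\ell(v_2)$, which must be non-zero. The archimedean component of $\zeta(H)$ for $0\neq\zeta\in\calH_\pi^+$ is a non-zero multiple of $v_2+k_0v_2$, on which $\ell$ takes the value $2\ell(v_2)$.
\end{proof}

\begin{dfn}
The pair $(\pi,\delta)$ is \emph{degenerate} if $L(\frac12,\pi\otimes\chi)=0$ for all quadratic $\chi$ with $\chi_{\infty_1}(-1)=\delta$. We let $\calH^{\mathrm{deg}}$ be the sum of the corresponding spaces $\calH_\pi^\delta$.
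\end{dfn}

Both $\calH^{\mathrm{deg}}$ and the sum of the remaining $\calH_\pi^\delta$ are stable under multiplication by quadratic characters.

\begin{lem}\label{lem degenerate}
The pair $(\pi,\delta)$ is degenerate if and only if $\pi$ is square integrable at no place other than $\infty_1$ and $\delta=-\varepsilon(\pi)$. In particular, $\calH^{\mathrm{deg}}=0$ unless $B=M_2(\Q)$.
\end{lem}

\begin{proof}
By (C), the pair is degenerate if and only if $\varepsilon(\pi\otimes\chi)=-1$ whenever $\chi_{\infty_1}(-1)=\delta$. The factor of \eqref{eq root} at $\infty_1$ equals $\delta$. If $\pi$ is square integrable at another place, then by (A) and weak approximation the remaining product takes both signs. Otherwise it equals $1$. Finally, $\pi$ is square integrable wherever $B$ ramifies.
\end{proof}

\subsection{Restriction to a connected component}
Let $\Gamma=G(F)^+\cap U$, and let $1_U$ be the characteristic function of $G(F)G(F_\infty)^+U\subset G(\A)$. By strong approximation, $1_U$ is a finite linear combination of quadratic Hecke characters. Every cuspidal harmonic $1$-form on $X_\Gamma$ is the restriction of some $\zeta\in\calH^U$, and $1_U\zeta$ is its extension by zero.

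\begin{prop}\label{prop kernel}
Let $\eta$ be the restriction of $\zeta\in\calH^U$ to $X_\Gamma$. All Shintani lifts of $\eta$ vanish if and only if $1_U\zeta\in\calH^{\mathrm{deg}}$. If $\zeta\in\calH_\pi^\delta$ and $\eta\neq0$, this happens if and only if $(\pi,\delta)$ is degenerate.
\end{prop}

\begin{proof}
Let $\varphi$ be invariant under an open subgroup $U_1\subset U$, and put $\Gamma_1=G(F)^+\cap U_1$. Let $x$ and $T$ be as above. The group $T(F)$ meets both components of $G(F_\infty)$, so by Witt's theorem $G(F)^+$ is transitive on the vectors of length $Q(x)$. Put $T(F)^+=T(F)\cap G(F)^+$. On $X_{\Gamma_1}$ we have, with a non-zero constant $c$,
\begin{equation}\label{eq unfolding}
\langle\eta,Z(Q(x),\varphi)\rangle=c\int_{T(\A_f)\backslash G(\A_f)}\varphi(g^{-1}x)\,P_x(1_{U_1}\zeta,g)\,dg .
\end{equation}
To see this, write the right-hand side as an integral over $T(F)^+\backslash\big(T(F_\infty)^+\times G(F)^+U_1\big)$. Split it according to the double cosets $\gamma\in T(F)^+\backslash G(F)^+/\Gamma_1$. Up to a common constant, the term of $\gamma$ is $\varphi(\gamma^{-1}x)$ times the integral of $\eta$ over the geodesic of $\gamma^{-1}x$.

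The function $P_x(1_{U_1}\zeta,g)$ depends only on the $U_1$-orbit of $g^{-1}x$, and $\varphi$ can isolate any such orbit. By \eqref{eq lift} and \eqref{eq unfolding}, all Shintani lifts of $\eta$ vanish if and only if $P_x(1_{U_1}\zeta,g)=0$ for all $x$, $g$ and $U_1$. The right translates of the functions $1_{U_1}$ under $U$ span the same space as the functions $\chi1_U$, and $\zeta$ is $U$-invariant. The condition is therefore equivalent to $1_U\zeta\in\mathcal N$, where
\[
\mathcal N=\{\zeta'\in\calH:\ P_x(\chi\zeta',g)=0\text{ for all }x,\ g\text{ and quadratic }\chi\}.
\]

The space $\mathcal N$ is stable under $G(\A_f)$. Moreover, $P_x(\chi\zeta',g)$ depends only on the part of $\zeta'$ of sign $\chi_{\infty_1}(-1)$, so $\mathcal N$ is the sum of its two parts of fixed sign. By multiplicity one and strong multiplicity one, $\mathcal N$ is a sum of spaces $\calH_\pi^\delta$. Lemma \ref{lem period}, applied to the twists of $\pi$, gives $\mathcal N=\calH^{\mathrm{deg}}$.

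For the last statement, note that $1_U\zeta\neq0$, and that multiplication by $1_U$ preserves both $\calH^{\mathrm{deg}}$ and its complement.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm intro root}]
The new vector is fixed by $\diag(-1,1)\in\PGL_2(\A_f)$, and this matrix acts on $\H$ by $z\mapsto-\bar z$. Hence $\eta_f^\pm$ is the restriction of an element of $\calH_\pi^\pm$. Both forms are non-zero. Now apply Theorem \ref{thm intro dies}, Proposition \ref{prop kernel} and Lemma \ref{lem degenerate}.
\end{proof}

\begin{rem}\label{rem 13}
The space $S_2(\Gamma_1(13))$ is spanned by two newforms $f$ whose characters have order $6$ and are inverse to each other. They are principal series at $13$. Twisting $f$ by a character of order $12$ gives a representation $\pi$ of $\PGL_2$ which is square integrable at no prime. The twisted new vector is an eigenvector of $\diag(-1,1)$. So $\eta_f^+$ and $\eta_f^-$ come from the two spaces $\calH_\pi^\pm$, in some order, and exactly one of them dies. The space of forms that die is stable under the diamond operators. It therefore has dimension $2$ in the $4$-dimensional cuspidal cohomology of $X_1(13)$.
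\end{rem}

\begin{proof}[Proof of Theorem \ref{thm intro homology}]
We show that all classes in the stated positive degrees are special.

Let $p=2$, and let $\eta$ be a harmonic $1$-form on the compact surface $X_\Gamma$ which is orthogonal to the special classes. Averaging $\varphi$ over $\Gamma$ shows that all Shintani lifts of $\eta$ vanish. Since $V$ is anisotropic, Proposition \ref{prop kernel} and Lemma \ref{lem degenerate} give $\eta=0$. By Poincar\'e duality every class in $H^1(X_\Gamma)$ is special.

Let $p\geq4$ and $1\leq n<p/3$. By the main theorem of \cite{bmmo}, the group $H^n(X_\Gamma,\Q)$ is spanned by the classes $c(x)$ with $x\in V^n$. These are special by Lemma \ref{lem connected}.

By Theorem \ref{thm special} and Lemma \ref{lem descent} there is a $\Gamma'$ with $\Gamma'\cap G(F)^+=\Gamma$ such that the closed holomorphic $n$-forms on $Y_{\Gamma'}$ map onto $H^n(X_\Gamma)$. In particular $H^n(\Gamma',\Q)\to H^n(\Gamma,\Q)$ is surjective, and the dual map on homology is injective.
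\end{proof}

\end{document}
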